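# Linear resistivity of the weakly coupled Hubbard model down to zero temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** The d.c. resistivity $\rho$ of the square lattice Hubbard model is studied with the full linearized quantum Boltzmann equation, on the infinite lattice and with no ansatz for the distribution function. We prove that $\rho$ lies between two positive multiples of $U^2T/t^3$ at every temperature $T>0$, provided that $|\mu|/T$ stays bounded. At half-filling $\rho/T$ converges as $T\to0$, and the slope is given by a variational problem without parameters. Thus neither slow modes nor the van Hove singularities modify the linear law, even by a logarithm. The condition on $\mu/T$ cannot be dropped.

---

The in-plane resistivity of the cuprates near optimal doping is proportional to temperature over a wide range [1], and a similar law has been measured for fermionic atoms in a square optical lattice [2]. Riera and Dagotto [3] gave early evidence that the one-band Hubbard model behaves in this way. On small clusters they found an inverse Drude weight that is roughly linear in $T$ for $T>t$ at large $U/t$, and roughly quadratic at weak coupling. A cluster does not dissipate, so a fitted constant was needed to convert this into a resistivity. Quantum Monte Carlo simulations [4], high-temperature expansions [5] and larger clusters [6] have since supported the linear law, but none of them reaches the limit $T\to0$.

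Lower temperatures are accessible at weak coupling, where nesting has long been expected to give a scattering rate linear in $T$ [7]. The closest earlier works are the variational Boltzmann calculation of Kiely and Mueller [8] and the Kubo bubble calculation of Vučičević, Predin and Ferrero [9]. Both find numerically that $\rho\propto T$ at half-filling, down to the lowest temperature studied. This does not determine the asymptotic law, because a trial function bounds $\rho$ only from above and the bubble omits vertex corrections. Hlubina and Rice [10] showed that slow modes can short-circuit fast scattering, and they obtained $\rho\sim T^2\ln(1/T)$ at a van Hove singularity without nesting. We know of no lower bound on $\rho$ in the nested case.

Here we prove such a bound, together with a matching upper bound and the existence of the zero-temperature slope. Our starting point is the golden-rule kinetic equation, the standard description of the limit $U\to0$ at fixed $T$. We do not derive it from the Hamiltonian. That is a separate problem [11], and the quantitative accuracy of the equation has been questioned on numerical grounds [12]. No further approximation is made.

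Set $\hbar$, $e$, $k_B$ and the lattice spacing equal to one, and measure $\mu$ from half-filling. Let $E_k=-2t(\cos k_x+\cos k_y)$, let $f$ be the Fermi function, and let $v$ be the velocity along the field. A collision has $k_1+k_2=k_3+k_4$ modulo the reciprocal lattice, and we write $\Delta\phi=\phi_1+\phi_2-\phi_3-\phi_4$ with $\phi_i=\phi(k_i)$. The conductivity of the linearized equation is [13]

$$
\frac1\rho=\frac2T\sup_{\phi\in L^2}\Big[2\big\langle f(1-f)v\phi\big\rangle-\frac{\pi U^2}{2}\big\langle\delta(\Delta E)f_1f_2(1-f_3)(1-f_4)(\Delta\phi)^2\big\rangle\Big].\tag{1}
$$

The brackets are Brillouin zone averages over the independent momenta. As usual, $\delta(F)$ denotes the surface measure on $\{F=0,\ \nabla F\ne0\}$ divided by $|\nabla F|$. By square symmetry we may take the field along the diagonal.

Put $k_x=a+b$ and $k_y=a-b+\pi$. From now on $k=(a,b)$ and $dk=da\,db$. The zone is the plane modulo $(\pi,\pi)$ and $(0,2\pi)$, and we represent it by $|a|\le\pi/2$, $b\in\mathbb R/2\pi\mathbb Z$. Then

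$$E_k=4t\,\varepsilon,\qquad \varepsilon=\sin a\sin b,\qquad v=2\sqrt2\,t\cos a\sin b .$$

The van Hove points are $(0,0)$ and $(0,\pi)$. Define

$$\tau=\frac{T}{4t},\qquad m=\frac\mu T,\qquad s(E)=\frac1{2\cosh(E/2)},\qquad s_i=s(\varepsilon_i/\tau-m).$$

We have $f(1-f)=s^2$, and on the energy shell the four Fermi factors multiply to $s_1s_2s_3s_4$. After rescaling $\phi$, Eq. (1) becomes

$$
\rho=\frac{U^2T}{256\pi t^3\,G(\tau,m)},\qquad G=\sup_\phi\,[2\ell(\phi)-Q(\phi)]=\sup_\phi\frac{\ell(\phi)^2}{Q(\phi)},\tag{2}
$$

where

$$
\ell(\phi)=\frac1\tau\int s^2\cos a\sin b\;\phi\,dk,\qquad
Q(\phi)=\frac1{\tau^2}\int\delta(\Delta\varepsilon)\,s_1s_2s_3s_4\,(\Delta\phi)^2\,dk_1dk_2dk_3 .
$$

Taking the odd part of $\phi$ under $k\to-k$ preserves $\ell$ and does not increase $Q$. We may therefore assume that $\phi$ is odd.

The low-temperature problem lives on the cylinder $z=(x,b)\in\mathbb R\times\mathbb R/2\pi\mathbb Z$, where $x=a/\tau$. For $z_1+z_2=z_3+z_4$ define

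$$
dW_m=\delta\big(\Delta(x\sin b)\big)\prod_{i=1}^4 s(x_i\sin b_i-m)\,dz_1dz_2dz_3,
$$

$$
\bar\ell_m(\psi)=\int s(x\sin b-m)^2\sin b\;\psi\,dz,\qquad \bar Q_m(\psi)=\int(\Delta\psi)^2dW_m,
$$

$$
\bar G(m)=\sup_{\psi\in\mathcal T}\,[2\bar\ell_m(\psi)-\bar Q_m(\psi)].\tag{3}
$$

Here $\mathcal T$ consists of the smooth functions with compact support in $\{\cos b\neq0\}$.

**Theorem.** *Let $\rho$ be given by Eq. (1).*

*(i) For every $M$ there are constants $0<c_M\le C_M<\infty$ such that, for all $T>0$ and $|\mu|\le MT$,*

$$c_M\,\frac{U^2T}{t^3}\le\rho\le C_M\,\frac{U^2T}{t^3}.$$

*(ii) We have $0<\bar G(0)<\infty$. If $T\to0$ and $\mu/T\to0$, in particular at half-filling, then*

$$\rho=\frac{1+o(1)}{256\pi\,\bar G(0)}\,\frac{U^2T}{t^3}.$$

*(iii) The quantity $\limsup_{T\to0,\ \mu=mT}\ \rho t^3/(U^2T)$ tends to zero as $|m|\to\infty$.*

The main difficulty is the lower bound on $\rho$. Collisions within one flat side of the Fermi surface conserve the momentum normal to that side, which could produce a slow mode. The sides communicate through the van Hove regions, which span a range of momentum scales that diverges as $T\to0$. We treat all these scales at once.

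For $\alpha,\gamma\in[0,\pi/2]$ let

$$h_{\alpha\gamma}(x,y)=\frac{\sin\alpha x}{\alpha}\,\frac{\sin\gamma y}{\gamma},$$

extended by continuity to $\alpha=0$ or $\gamma=0$. This is a compact family of analytic dispersions on the plane $z=(x,y)$. The substitution $k=(\alpha x,\gamma y)$ gives $\varepsilon=\alpha\gamma h$ and

$$\delta(\Delta\varepsilon)\,dk_1dk_2dk_3=(\alpha\gamma)^2\,\delta(\Delta h)\,dz_1dz_2dz_3 .$$

Until further notice $m=0$ and $\tau\le1$. Let $\psi(z)=\phi(\alpha x,\gamma y)$, and let $\mathcal C$ be a bounded set of rescaled collisions. Such a set covers the collisions in the zone a bounded number of times, and $s(E)\ge\frac12e^{-|E|/2}$. Hence

$$
\int_{\mathcal C}\delta(\Delta h)(\Delta\psi)^2\le C_{\mathcal C}\Big(\frac{\tau}{\alpha\gamma}\Big)^2\exp\Big(\frac1{2\tau}\sup_{\mathcal C}\sum_i|\varepsilon_i|\Big)\,Q(\phi).\tag{4}
$$

Call a collision *regular* if no three of its velocities $\nabla h(z_i)$ coincide. The other collisions form a set of dimension at most three and carry no measure. If one momentum is held fixed, the gradient of $\Delta h$ in the remaining variables vanishes only when the other three velocities coincide. If two are held fixed, it vanishes only when the other two coincide.

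Now weight the collision measure with a smooth bump supported near a regular collision. By the implicit function theorem, each $z_i$ has a smooth density, positive at the center of the bump. If velocities 2, 3 and 4 are pairwise distinct, each pair $(z_1,z_i)$ also has a smooth joint density. These densities and their derivatives depend continuously on $(\alpha,\gamma)$.

We measure $\phi$ on the boxes $B(u,w)=\{|\sin a|\le u,\ |\sin b|\le w\}$, with $0<u,w\le1$. Each box is a pair of rectangles centered at the van Hove points, of total area at most $2\pi^2uw$. Put

$$I(r)=\sup_{uw\le r}\int_{B(u,w)}\phi^2\,dk .$$

Our first step is to control high energies by thermal ones. We show that, with absolute constants $C$ and $\kappa$,

$$
I(r)\le C\,(r/\tau)^{\kappa}\big[I(\tau)+\tau e^{3r/2\tau}Q(\phi)\big]\qquad(r\ge\tau).\tag{5}
$$

Take $k_1=(\alpha,\gamma)$ with $0<\alpha\le\gamma\le\pi/2$. (If $\gamma\le\alpha$, exchange $a$ and $b$.) Define $A\in[0,\alpha]$ by $\sin A=\sin\alpha\cos(\gamma/2)$, and set

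$$k_2=(2A-\alpha,\,0),\qquad k_3=k_4=(A,\,\gamma/2).$$

This is a collision, with $\varepsilon_2=0$ and $\varepsilon_3=\varepsilon_4=\varepsilon_1/2$. After rescaling by $(\alpha,\gamma)$ it depends continuously on the closed triangle $0\le\alpha\le\gamma\le\pi/2$.

It is regular throughout that triangle. Indeed, $\partial_xh(z_2)=0$, whereas $\partial_xh(z_3)=\cos A\,\sin(\gamma/2)/\gamma>0$. Also

$$\partial_yh(z_1)=\frac{\sin\alpha}{\alpha}\cos\gamma,\qquad \partial_yh(z_3)=\frac{\sin\alpha}{\alpha}\,\frac{1+\cos\gamma}2,$$

and these differ if $\gamma>0$. At $\alpha=\gamma=0$ we have instead $\partial_xh(z_1)=1$ and $\partial_xh(z_3)=\frac12$.

Integrate the inequality $\phi_1^2\le4[(\Delta\phi)^2+\phi_2^2+\phi_3^2+\phi_4^2]$ against a bump at this collision. If the bump is small, then $\sum|\varepsilon_i|\le3\varepsilon_1$ on its support, and each of $k_2,k_3,k_4$ stays in a box with $uw\le\frac34\varepsilon_1$. By Eq. (4) and compactness of the triangle, there are absolute constants $d>0$ and $C$ such that

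$$
\int_{|a-\alpha|\le d\alpha,\ |b-\gamma|\le d\gamma}\phi^2\,dk\le C\,I(\tfrac34\varepsilon_1)+C\,\frac{\tau^2}{\varepsilon_1}\,e^{3\varepsilon_1/2\tau}Q(\phi).\tag{6}
$$

The symmetries $a\to-a$, $b\to-b$ and $b\to b+\pi$ extend this estimate to the whole zone.

Consider a box with $uw=r$, where $\tau\le r\le1$. It is the union of $B(\frac34u,w)$, $B(u,\frac34w)$ and corner regions on which $\frac9{16}r\le|\varepsilon|\le r$. A bounded number of the patches in Eq. (6) cover the corners. Therefore $I(r)\le CI(\frac34r)+C\tau e^{3r/2\tau}Q$. Iterating $O(1+\ln(r/\tau))$ times proves Eq. (5). For $r>1$ we use $I(r)=I(1)$.

The second step excludes slow modes. We claim that every odd $\phi\in L^2$ satisfies

$$
I(\tau)\le C\,\tau\,Q(\phi),\qquad 0<\tau\le1,\tag{7}
$$

with an absolute constant $C$. The argument uses two classical ideas, the smoothing property of the gain term and the classification of collision invariants [14], after a rescaling chosen by $\phi$ itself.

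Suppose the claim is false. Then there are $\tau_n$ and odd $\phi_n$ with $I(\tau_n)=\tau_n$ and $Q(\phi_n)\to0$. Choose a box with $u_nw_n=\tau_n$, one of whose rectangles carries $\int\phi_n^2\ge\tau_n/4$. A shift by $(0,\pi)$ preserves oddness, $I$ and $Q$, so we may center this rectangle at the origin. Put

$$\alpha_n=\arcsin u_n,\qquad\gamma_n=\arcsin w_n,\qquad\psi_n(x,y)=\phi_n(\alpha_nx,\gamma_ny).$$

Then $\tau_n\le\alpha_n\gamma_n\le\pi^2\tau_n/4$ and $\int_{[-1,1]^2}\psi_n^2\ge\pi^{-2}$. Pass to a subsequence on which $(\alpha_n,\gamma_n)\to(\alpha,\gamma)$, and write $h_n$ and $h$ for the corresponding dispersions. By Eq. (5), $\psi_n$ is bounded in $L^2_{\rm loc}(\mathbb R^2)$. By Eq. (4),

$$\int_{\mathcal C}\delta(\Delta h_n)(\Delta\psi_n)^2\to0\quad\text{for every bounded }\mathcal C.\tag{8}$$

We next show that a subsequence converges strongly. Fix any $z_1$. The Hessian of $h$ at the origin is invertible, so $\nabla h$ is injective near the origin. Choose $z_2$ there with $\nabla h(z_2)\ne\nabla h(z_1)$. The collisions

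$$(z_1,\ z_2,\ z_1+q,\ z_2-q)\tag{9}$$

correspond to a smooth curve of values of $q$ through $q=0$, normal at that point to $\nabla h(z_1)-\nabla h(z_2)$. For small $q\ne0$ on the curve, velocities 2, 3 and 4 are pairwise distinct.

Place a bump at such a collision, and integrate the identity $\psi_1=\Delta\psi-\psi_2+\psi_3+\psi_4$ with the first momentum held fixed. For $z$ near $z_1$ this gives

$$\psi_n(z)=\int K_n(z,z')\,\psi_n(z')\,dz'+R_n(z).$$

The kernels $K_n$ are supported in a fixed bounded set, and their derivatives of each order are uniformly bounded. The remainder $R_n$ tends to zero in $L^2$, by Eq. (8) and the Schwarz inequality. Since $z_1$ was arbitrary, a subsequence converges in $L^2_{\rm loc}$ to a smooth, odd, nonzero function $\psi$. The one-particle densities are bounded near regular collisions, so Eq. (8) implies that $\Delta\psi=0$ on all regular collisions of $h$.

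Differentiate this relation along the curve (9) at $q=0$. The curve exists for any pair $z_1,z_2$ with distinct velocities, and we find that $\nabla\psi(z_1)-\nabla\psi(z_2)$ is parallel to $\nabla h(z_1)-\nabla h(z_2)$.

Fix one such pair. There are then a scalar $\lambda$ and a vector $c$ for which $g=\nabla\psi-\lambda\nabla h-c$ vanishes at both points. Suppose $\nabla h(z)$ is off the line through these two velocities. Then $g(z)$ is parallel to two independent vectors, so it is zero. Such points $z$ are dense by analyticity. Hence $\psi=\lambda h+c\cdot z+{\rm const}$, and oddness leaves

$$\psi=c_1x+c_2y .$$

If $\alpha>0$, then $\psi$ has period $2\pi/\alpha$ in $x$, so $c_1=0$. If $\alpha=0$, fix $L>1$. For large $n$ the rectangle $|x|\le L$, $|y|\le1/L$ maps injectively into a box with $uw\le\pi^2\tau_n/4$. By Eq. (5), the integral of $\psi^2$ over this rectangle is bounded independently of $L$. The same integral is at least $\frac43c_1^2L^2$, so again $c_1=0$. In the same way $c_2=0$. This contradicts $\psi\ne0$ and proves Eq. (7).

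The lower bound on $\rho$ now follows. For integers $j,n\ge0$ let

$$S_{jn}=\big\{(8/9)^{j+1}<|\sin b|\le(8/9)^j,\ \ n\tau\le|\varepsilon|<(n+1)\tau\big\}.$$

This set lies in a box with $uw\le\frac98(n+1)\tau$, and $s^2\le e^{-n}$ on it. By Eqs. (5) and (7) and the Schwarz inequality, $\int_{S_{jn}}|\phi|$ is at most $\tau e^{27n/32}\sqrt Q$ times a polynomial in $n$. Therefore

$$
\frac1\tau\int_{S_{jn}}s^2\,|\sin b|\,|\phi|\,dk\le C\,(8/9)^j\,e^{-n/8}\sqrt{Q(\phi)} .\tag{10}
$$

Summing gives $\ell^2\le CQ$ for $\tau\le1$. For $\tau\ge1$, the form $\tau^2Q$ increases with $\tau$ and $\tau|\ell|\le C\|\phi\|_2$, so Eq. (7) at $\tau=1$ gives the same bound.

We now allow $m\neq0$. Since

$$e^{-|m|/2}\le s(E-m)/s(E)\le e^{|m|/2},\tag{11}$$

we obtain $G(\tau,m)\le Ce^{4|m|}$ for all $\tau$ and $m$. This is the lower bound in (i). Equations (10) and (11) also show that $G(\tau,m)-G(\tau,0)\to0$ as $m\to0$, uniformly in $\tau\le1$. Thus it is enough to prove (ii) at $m=0$.

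For the upper bound on $\rho$ we need two facts about the collision measure. The first is that $\int\delta(\Delta\varepsilon)$ is finite. In the variables $k_x,k_y$, the characteristic function of $\Delta\varepsilon$ is $[\sum_nJ_n(\xi/2)^4]^2$. This is $O(|\xi|^{-4/3})$, because $\sum_nJ_n^2=1$ and $|J_n(\xi)|\le C|\xi|^{-1/3}$ uniformly in $n$ [15]. Hence $\Delta\varepsilon$ has a bounded density, which bounds the collision measure. In particular, the trial function $\cos a\sin b$ gives $G\ge c(\tau_0,M)>0$ for $\tau\ge\tau_0>0$ and $|m|\le M$.

The second fact concerns $h_{\alpha1}$ on the cylinder. On a compact set of collisions with $|\cos b_1|\ge c>0$, the measure $\delta(\Delta h_{\alpha1})$ has bounded mass for small $\alpha$, and it converges weakly as $\alpha\to0$.

Away from critical points of $\Delta h_{01}$ this follows from the implicit function theorem. At a critical point all four velocities agree, so $|\cos b_i|\ge c$ for every $i$. The four Hessians of $x\sin b$ have determinant $-\cos^2b_i$ and are invertible. The Hessian of $\Delta h_{01}$ is thus a nondegenerate form on $\mathbb R^8$ restricted to a subspace of codimension two, and its rank is at least four. By the Morse lemma with parameters, $\Delta h_{\alpha1}$ is locally $\sum_{j=1}^4\pm y_j^2$ plus a function of $\alpha$ and two other coordinates. The region $|y|\le r$ contains the critical points and has mass $O(r^2)$ uniformly in $\alpha$, which proves the assertion.

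Now take $\psi\in\mathcal T$ and put $\phi_\tau(a,b)=\psi(a/\tau,b)$. We show that, if $\tau\to0$ and $\mu/T\to m$,

$$
\ell(\phi_\tau)\to\bar\ell_m(\psi),\qquad Q(\phi_\tau)\to\bar Q_m(\psi)<\infty.\tag{12}
$$

The first limit is immediate. By the second fact, the second limit holds when the $x_i$ are smoothly cut off to a bounded range. It remains to bound the collisions with

$$u/2<\max_i|\sin a_i|\le u,\qquad u=2^j\tau,$$

for large $j$. Some particle must lie in the support of $\phi_\tau$, and by symmetry we take it to be particle 1. Then $|a_1|\le C\tau$ and $|\cos b_1|\ge c$.

Suppose first that $\max|\varepsilon_i|\ge u/100$. The thermal weight is then at most $Ce^{-u/200\tau}$. The collision measure is at most $Cu^2$, by the second fact with $\alpha=u$ when $u$ is small, and by the first fact otherwise. The contribution to $Q$ is at most $C4^je^{-2^j/200}$.

Suppose instead that $\max|\varepsilon_i|<u/100$, and define the integer $n$ by $(n-1)\tau\le\max|\varepsilon_i|<n\tau$. Some particle $i\ne1$ has $|\sin a_i|>u/2$, and hence $|\sin b_i|<1/50$. Vary $b_1$, letting $b_i$ compensate. Along this circle $\Delta\varepsilon$ is a trigonometric polynomial of degree one. It has at most two simple zeros, and at the collisions in question its derivative has modulus at least $u/4$. The integral over $b_1$ is therefore at most $8/u$.

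The remaining variables are $a_1$, which ranges over a length $C\tau$, and the momenta of the other two particles. By momentum conservation one of these has $|\sin a|\ge u/5$, which confines it to an area $Cn\tau$. The other satisfies $|\sin a|\le u$ and $|\varepsilon|\le n\tau$, which confines it to an area $Cn\tau j$. The contribution to $Q$ is at most

$$C\tau^{-2}\sum_{n\ge1}e^{-n/2}\,\frac{n^2\tau^3j}{u}\le Cj\,2^{-j}.$$

Both bounds are summable in $j$, uniformly in $\tau$, and Eq. (12) follows. Consequently

$$\liminf_{\tau\to0,\ m'\to m}G(\tau,m')\ge\bar G(m)>0,\tag{13}$$

where positivity follows by choosing a nonzero $\psi\in\mathcal T$ with $\psi\sin b\ge0$. Since $[-M,M]$ is compact, $G$ is bounded below for small $\tau$ and $|m|\le M$. This completes the proof of (i), and it shows that $\bar G(m)$ is finite.

For (ii) and (iii) we must enlarge the class $\mathcal T$. We claim that the supremum in Eq. (3) is unchanged if all bounded $\psi$ with $\bar Q_m(\psi)<\infty$ are admitted.

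Write $p_i=\sin b_i$, and let $\omega_m(b)$ be the density obtained by integrating $W_m$ over the $x$ variables. Let $(i,j,k,l)$ be any ordering of the particles. Resolve the delta function by varying $x_i$, with $x_j$ compensating, and then integrate over $x_k$ and $x_l$. Since $s\le\frac12$ and $\int s=\pi$, we find

$$
\omega_m(b)\le\frac{\pi^2}{4\,|p_i-p_j|\,|p_kp_l|}\qquad\text{for every }m.\tag{14}
$$

Fix a dyadic $\theta\le1$ and consider the region $\theta/2<\max|p_i|\le\theta$. Order the particles so that $|p_i|\le|p_j|\le|p_k|\le|p_l|$. Momentum conservation and the subadditivity of $|\sin|$ give $|p_k|\ge\theta/6$.

If $|p_i|<\eta\le\theta/12$, then Eq. (14) applied to the pair $(i,l)$ gives $\omega_m\le C\theta^{-2}|p_ip_j|^{-1/2}$. Integration over $b_i,b_j,b_k$ bounds the mass of this part by $C(\eta/\theta)^{1/2}$.

If all $|p_i|\ge\theta/12$, the geometric mean of two of the bounds (14) gives

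$$\omega_m\le C\theta^{-2}|p_1-p_2|^{-1/2}|p_1-p_3|^{-1/2}.$$

The integrals over $b_2$ and $b_3$ are each at most $C\theta^{1/2}\ln(2/|\cos b_1|)$, so the mass of this part is at most $C$. Summing over $\theta$, we obtain

$$
W_m\big(\max|p_i|\ge\eta\big)<\infty,\qquad W_m\big(\min|p_i|<\eta\le\max|p_i|\big)\le C,\tag{15}
$$

with $C$ independent of $\eta>0$.

Let $\psi$ be bounded with $\bar Q_m(\psi)<\infty$, and let $\psi_\eta$ equal $\psi$ on $\{|\sin b|\ge\eta\}$ and zero elsewhere. By Eq. (15), $\Delta\psi_\eta$ is bounded in $L^2(W_m)$. It converges almost everywhere to $\Delta\psi$ as $\eta\to0$, and hence weakly. By Mazur's lemma, convex combinations converge strongly. The values of $\bar\ell_m$ converge as well, since the measure $s^2|\sin b|\,dz$ is finite.

We may therefore assume that $\psi$ is supported in $\{|\sin b|\ge\eta\}$. The one-particle marginal $\nu$ of $W_m$ is absolutely continuous, and by Eq. (15) it is finite on $\{|\sin b|>\eta/2\}$. Thus $\psi$ can be approximated by elements of $\mathcal T$ in $L^2(\nu+s^2|\sin b|\,dz)$. Since $\bar Q_m(\psi)\le16\int\psi^2d\nu$, the claim follows.

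At $m=0$ the boundedness assumption can also be removed, by particle-hole symmetry. The map $J(x,b)=(-x,\pi-b)$ reverses the energy and preserves $\sin b$. Applied to particles 3 and 4, it turns the conservation laws into $\sum z_i=0$ and $\sum x_i\sin b_i=0$. It therefore turns $W_0$ into a measure $W'$ that is symmetric in all four particles. Now use the identity

$$
(\psi_1+\psi_2-\psi_3-\psi_4)^2+(\psi_1+\psi_3-\psi_2-\psi_4)^2+(\psi_1+\psi_4-\psi_2-\psi_3)^2=\sum_{i<j}(\psi_i-\psi_j)^2 .
$$

For $\psi=\psi\circ J$ it gives

$$\bar Q_0(\psi)=2\int(\psi_1-\psi_2)^2\,dW'.\tag{16}$$

Truncating such a $\psi$ at the levels $\pm N$ cannot increase the form (16). If $\bar\ell_0(\psi)$ converges absolutely, we may let $N\to\infty$ and conclude that

$$2\bar\ell_0(\psi)-\bar Q_0(\psi)\le\bar G(0).\tag{17}$$

We can now prove (ii). Choose a sequence $\tau\to0$ and odd functions $\phi_\tau$ for which $2\ell-Q$ tends to $\limsup G(\tau,0)$. Both $\ell$ and $Q$ are invariant under $(a,b)\to(-a,\pi-b)$, so by convexity we may take $\phi_\tau$ invariant too. The bound $\ell^2\le CQ$ shows that $Q(\phi_\tau)$ is bounded.

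By Eqs. (5) and (7), the functions $\psi_\tau(x,b)=\phi_\tau(\tau x,b)$ are bounded in $L^2_{\rm loc}$. A subsequence converges weakly to a $J$-invariant function $\psi$. In the variables $(x,b)$, each set $S_{jn}$ stays inside a fixed compact set. Equation (10) then shows that $\bar\ell_0(\psi)$ converges absolutely and that $\ell(\phi_\tau)\to\bar\ell_0(\psi)$.

To treat $Q$, let $g$ be a smooth function compactly supported among the regular collisions of $x\sin b$. For small $\tau$,

$$Q(\phi_\tau)\ge\int\delta(\Delta h_{\tau1})\,s_1s_2s_3s_4\,\big(2g\,\Delta\psi_\tau-g^2\big).$$

The term linear in $\psi_\tau$ is its integral against a density that converges uniformly and has support in a fixed compact set. We can therefore pass to the limit. Taking the supremum over $g$ gives $\liminf Q(\phi_\tau)\ge\bar Q_0(\psi)$. With Eq. (17) this yields $\limsup G(\tau,0)\le\bar G(0)$, and Eq. (13) completes the proof of (ii).

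Finally, for (iii) take $\psi=\sin b$ on $\{|\sin b|\ge\frac12\}$ and $\psi=0$ elsewhere. By Eq. (15) this function belongs to the enlarged class. The number $\bar\ell_m(\psi)$ is positive and independent of $m$. In terms of $E_i=x_ip_i-m$, conservation of $x$ reads

$$\Delta(E/p)=-m\,\Delta(1/p).$$

For almost every $b$ we have $\Delta(1/p)\ne0$. Then $\max|E_i|\to\infty$ as $|m|\to\infty$, and so $\omega_m(b)\to0$. The bounds (14) give an integrable majorant, independent of $m$, on $\{\max|p_i|\ge\frac12\}$. Hence $\bar Q_m(\psi)\to0$ and $\bar G(m)\to\infty$. Equation (13) gives (iii).

To conclude, in the kinetic theory of the square lattice Hubbard model, electron-electron collisions alone give a resistivity of order $U^2T/t^3$ throughout the region $|\mu|\lesssim T$. This region contains the fillings and temperatures at which linearity was first seen on clusters [3], and at half-filling it extends to $T=0$. There the resistivity is asymptotically linear, with zero intercept and a slope fixed by Eq. (3), and no broadening or fitted scale enters. We have not evaluated the constant $\bar G(0)$. For fixed $\mu/T\ne0$ we have proved two-sided bounds but not the existence of a limiting slope. The limit $U\to0$ is taken before $T\to0$, so the results do not address magnetic ordering or strong coupling.
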